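# Aharonov-Bohm amplitude and envelope at the subband thresholds of weakly disordered rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** In few-mode semiconductor rings the Aharonov-Bohm (AB) oscillations are large and regular on the conductance plateaux, and become weak and irregular when a new subband is populated. We derive this correlation from the coupled-subband Schrödinger equation with weak white-noise disorder, for any number of open subbands and any junctions. At a threshold the scattering matrix converges, jointly in flux and detuning, to that of a clean ring containing a Poisson gas of Fano resonances. The limit includes all orders of multiple scattering. The ordered part of the pattern is exactly that of a clean ring with complex wave numbers, whose damping has an Airy line shape. The autocorrelation of the envelope is a narrow peak on a persistent tail. For an open single-mode interferometer the ratio of tail to peak equals the square of the relative $h/e$ amplitude, and we obtain both in closed form.

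## Introduction

In a metal ring the AB oscillations [1] are built from many transverse modes and many collisions, so their amplitude and phase vary randomly with sample and field [2]. A heterostructure ring can hold only a few one-dimensional subbands, and its arms can be shorter than the mean free path. Its conductance then rises in steps as a gate fills the subbands [3].

Liu *et al.* [4] found that the AB effect follows this staircase. On the plateaux the $h/e$ oscillations were stronger, and their envelope stayed correlated over a longer field range, than on the risers. They attributed this qualitatively to scattering at the bottom of the newest subband, and asked whether the modes contribute independently. Later experiments also showed a strong dependence of the pattern on the gate voltage [5].

The theory of a threshold has so far concentrated on conductance dips in straight wires. These have been studied for single impurities [6], numerically [7], and in the self-consistent Born approximation [8]. The closest work is that of Ioselevich and Peshcherenko [9] on the semiclassical resistivity of many-channel wires. It is known from there that the scattering rate follows the smeared density of states of the new subband, in a window proportional to the $4/3$ power of the disorder amplitude. A rate does not determine an interference pattern, however, because a single localized state of the new subband can reflect an open mode completely. To our knowledge the statistics of the coherent scattering matrix in this window have not been derived.

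This paper gives those statistics, including their dependence on detuning, which controls the envelope. Both correlations reported in Ref. [4] then follow in quantitative form.

## Model

We set $\hbar^2/2m=1$ and measure conductance in units of $2e^2/h$. Two junctions connect the arms to the ports. They are described by arbitrary fixed unitary matrices, which may reflect and mix subbands. The arms have independent disorder and lengths $L_1,L_2$ equal to $L$ to leading order.

In each arm $M$ subbands are open, with wave numbers $k_a$. The Fermi energy $E$ is near the bottom of subband $N=M+1$, and higher subbands are omitted:

$$-\psi_a''+\sum_{b=1}^{N}V_{ab}(x)\psi_b=(E-E_a)\psi_a. \tag{1}$$

The matrix $V$ is real and symmetric. Its entries with $a\le b$ are independent Gaussian white noises of strengths $\sigma^2c_{ab}>0$. The new subband is closed at the ends of the arm, $\psi_N=0$. We define

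$$\xi=\Big(\frac{2}{\sigma^2c_{NN}}\Big)^{1/3},\qquad \kappa_a=\frac{\sigma^2c_{aN}\,\xi L}{2k_a},\qquad E-E_N=\frac{\varepsilon}{\xi^2}+\frac{y}{\xi L}. \tag{2}$$

Here $\varepsilon$ is the position within the threshold window, and $y$ is a fine detuning of the new subband. We let $\sigma\to0$ at fixed $k_a,\kappa_a,\varepsilon,y$. Then $L\propto\sigma^{-4/3}$ is much longer than $\xi$ but much shorter than the ordinary mean free path $\ell\propto\sigma^{-2}$.

We use the following known results for the new subband in isolation [10], with lengths in units of $\xi$. The logarithmic derivative of its wave function has a stationary density $p$, which is smooth as a density on the projective line. Its mean local Green's function is

$$\bar\gamma(\varepsilon)=\iint\frac{p(b)p(b')\,db\,db'}{b+b'-i0}=-\varepsilon-\Big[c\,\frac{{\rm Ai}'(c\varepsilon)}{{\rm Ai}(c\varepsilon)}\Big]^2,\qquad c=e^{-i\pi/3}.$$

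Its density of states is

$$\nu(\varepsilon)=\frac{{\rm Im}\,\bar\gamma}{\pi}=\int p(b)p(-b)\,db=\frac{1}{\pi^2}\frac{d}{d\varepsilon}\frac{1}{{\rm Ai}^2(-\varepsilon)+{\rm Bi}^2(-\varepsilon)}. \tag{3}$$

## Analysis of the scattering in one arm

Write $\psi_a=k_a^{-1/2}(Y_{a1}\cos k_ax+Y_{a2}\sin k_ax)$ for $a\le M$, and collect the amplitudes in a $2M$-vector $Y$. Let $J(Y_{a1},Y_{a2})=(-Y_{a2},Y_{a1})$. Put $\chi=\psi_N/\sqrt\xi$ and $\delta=\sqrt{\xi/L}$, and measure $x$ in units of $\xi$. Variation of constants turns Eq. (1) into

$$dY=\delta\,\chi\,J\,dU+\delta^2J\,dQ\,Y,\qquad d\chi'=\chi\,[dW-(\varepsilon+\delta^2y)\,dx]+\delta\,Y\cdot dU \tag{4}$$

on $0<x<\delta^{-2}$. The three noises are independent, $\langle dW^2\rangle=2\,dx$, and $dQ$ has bounded variance per unit length. The covariance of $dU$ is $C(x)\,dx$, where $C=\bigoplus_a2\kappa_ae_ae_a^T$ and $e_a=(\cos k_a\xi x,\sin k_a\xi x)$. It oscillates rapidly about $K=\bigoplus_a\kappa_a1_2$. The transfer matrix $T(y)$ maps $Y$ from one end of the arm to the other.

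**Main result.** *Let $(s_j,\Delta_j)$ be a Poisson process of intensity $\nu(\varepsilon)$ on $[0,1]\times\mathbb R$. Let $v_j$ be independent centered Gaussian vectors of covariance $K$. For any $y_1,\dots,y_n$ with ${\rm Im}\,y_i\ge0$, the matrices $T(y_i)$ converge jointly in law to the values of*

$$T(y)=e^{-{\rm Re}\,\bar\gamma\,JK}\lim_{\Lambda\to\infty}\prod_{|\Delta_j|<\Lambda}\Big(1-\frac{Jv_jv_j^T}{\Delta_j-y}\Big), \tag{5}$$

*where $s_j$ increases from right to left.*

Poisson statistics of localized levels are familiar [11]. Equation (5) also asserts that the levels remain separate rank-one scatterers when all their couplings through the open subbands are kept.

To prove it we compare generators. The law of $v_j$ is invariant under the rotation in front of the product. Hence Eq. (5) is the value at $s=1$ of a Lévy process on $Sp(2M,\mathbb C)^n$ with generator

$$\mathcal Lf=-{\rm Re}\,\bar\gamma\;D_Kf+\nu\,{\rm P}\!\!\int d\Delta\,\Big\langle f\Big(\Big\{\Big(1-\frac{Jvv^T}{\Delta-y_i}\Big)T_i\Big\}\Big)-f(\{T_i\})\Big\rangle_v. \tag{6}$$

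Here $D_K$ is the derivative along $dT_i=JKT_i$, and P denotes the symmetric limit at infinity. We take ${\rm Im}\,y_i>0$ until the last step. We fix a smooth $f$ of compact support, which is then also a smooth function of the corresponding scattering matrices $S_i$.

*Step 1. Growing the wire.* Let Eq. (4) hold on $(0,x)$. Beyond $x$, switch off $U$, $Q$ and $y$, but continue the new subband to infinity in its own random potential. Its decaying solution imposes $\chi'=-b\chi$ at $x$. The number $b=-\tan(\theta/2)$ has density $p$ and is independent of the noise on $(0,x)$.

Cut the new subband at $x$, and regard $\chi\mp i\chi'$ as the outgoing and incoming amplitudes of one more channel. The left part has a symmetric scattering matrix, with open block $S^0$, mixed column $u$ and corner element $r$. It is a contraction, so $|u|^2\le1-|r|^2$. Restoring the termination gives

$$S=S^0+\frac{uu^T}{e^{-i\theta}-r},\qquad \alpha\propto\frac{(1+e^{-i\theta})\,u}{e^{-i\theta}-r},\qquad \gamma=\frac{i(1+r)(1+e^{i\theta})}{2(1-re^{i\theta})}. \tag{7}$$

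The vector $\alpha$ lists $\chi(x)$ for each incoming wave, and $\gamma$ is the local Green's function of the new subband.

For given $W$, the matrix $S$ changes with $x$ only because thin slabs of $U$, $Q$ and $y$ are added. The second-order Born series of a slab gives Itô's formula in the form

$$\frac{d\langle f\rangle}{dx}=\delta^2\langle\Xi\rangle+O(\delta^4),\qquad \Xi=2\,{\rm Re}\sum_i\gamma_i\,l_i(S)+q(S;\alpha). \tag{8}$$

Here $q$ is a real quadratic form in the $\alpha_i$. Its coefficients and the $l_i$ are smooth in $S=(S_1,\dots,S_n)$, uniformly in $x$. This structure holds because the open wave functions and Green's functions at $x$ are affine in $S$, and the mixed Green's function is linear in $\alpha$. The $O(\delta^4)$ term comes from $Q$.

Write $\Xi=2\,{\rm Re}\sum_i\gamma_il_i(S^0)+R$. Since $p$ is smooth, the $\theta$-average of $\gamma_i$ is bounded and continuous on $|r_i|\le1$. With $m_i=|e^{-i\theta}-r_i|^{-1}$, Eq. (7) gives

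$$|R|\le{\rm const}\sum_{i,j}m_im_j|u_j|^2,\qquad \int|R|\,d\theta\le{\rm const}\sum_{i,j}\Big(\frac{|u_j|^2}{1-|r_i|^2}\Big)^{\mu'} \tag{9}$$

for any $0<\mu'<1$. The second bound follows from Hölder's inequality and $\int m^P d\theta\le{\rm const}\,(1-|r|^2)^{1-P}$ for $P>1$.

*Step 2. Bounds on $u$ and $r$.* Let $r_0$, which lies on the unit circle, be the value of $r$ for $\delta=0$. We show that for some $0<\mu<1$ and every $P>0$, uniformly in $x\ge1$,

$$\Big\langle\Big|\frac{u_i}{\delta}\Big|^\mu\Big\rangle+\Big\langle\Big|\frac{r_i-r_0}{\delta^2}\Big|^\mu\Big\rangle+\Big\langle\Big(\frac{\delta^2}{1-|r_i|^2}\Big)^P\Big\rangle\le{\rm const}. \tag{10}$$

For $\delta=0$, a segment of length $l$ acts on $r$ as a Möbius map of the disc. It multiplies $|u|$ by $\rho(r)$, where $\rho^2$ is the modulus of the derivative of the map. On the circle, $\rho=|\Phi_le|^{-1}$, where $\Phi_l$ is the transfer matrix of the isolated subband and $e$ is a real unit vector.

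The Furstenberg–Le Page estimate [12] states that, for some small $\mu>0$, $\langle|\Phi_le|^{-2\mu}\rangle$ decays exponentially in $l$, uniformly in $e$. Since $\rho^{2\mu}$ is subharmonic, the same holds for $\langle\rho^{2\mu}\rangle$ on the whole disc. Choose $l$ so that $\langle\rho^{2\mu}\rangle\le1/4$.

For $\delta>0$, the transfer matrix of the segment acquires mixed blocks of order $\delta$ and diagonal corrections of order $\delta^2$. Terms of first order in $\delta$ are odd under $\chi\to-\chi$, so they enter $r$ multiplied by $u$. After the segment, therefore,

$$|u_i^{\rm new}|\le\rho(r_i)|u_i|+X\delta,\qquad |r_i^{\rm new}-r_0^{\rm new}|\le\rho(r_i)\rho(r_0)|r_i-r_0|+X(\delta|u_i|+\delta^2).$$

The factor $X$ depends only on the noise in the segment, and all its moments are bounded. Raising to the power $\mu$ and averaging gives recursions with contraction factors $1/2$ and $1/4$. These bound the first two terms of Eq. (10).

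For the third term, send a unit wave into the extra channel. Flux balance gives

$$1-|r|^2\ge{\rm const}\;\delta^2\,{\rm Im}\,y\int_{x-1}^x|\chi|^2.$$

At $x$ this solution has bounded data and $|\chi|^2+|\chi'|^2\ge1$. The Hölder-$\frac13$ norm of $\chi'$ on $[x-1,x]$ is thus at most a factor $X\ge1$ of the same kind. The integral is then at least a constant times a fixed negative power of $X$, which completes Eq. (10).

By Eqs. (9) and (10) with $8\mu'\le\mu$, the $\theta$-average of $\Xi$ has a bounded second moment. We may therefore take its limit in law and then average.

*Step 3. The limit of $\Xi$.* Condition on the wire up to $x-l$. Let $\delta\to0$ first and $l\to\infty$ afterwards. Across this window $S^0$ changes by $o(1)$ in probability. The expansions of Step 2 are uniform on the compact set of contractions $S^0$, so the limit depends continuously on $S^0$. It suffices to compute it on the dense set where the transfer matrices exist.

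For the solution with $Y(0)=0$ and $\chi(0)=0$, define $v$ and $Z$ by $Y(x)=\chi(x)Jv$ and $\chi'(x)=Z\chi(x)$. Let $T^\infty$ be the transfer matrix for the termination $\chi(x)=0$. Conservation of the Wronskian gives

$$T=\Big(1-\frac{Jvv^T}{Z+b}\Big)T^\infty. \tag{11}$$

Apart from the negligible $Q$ term, a slab leaves $T^\infty$ unchanged and produces

$$dv=\delta\,dU,\qquad dZ=\delta\,(Jv)\cdot dU-\delta^2y\,dx. \tag{12}$$

Let $\chi_0$ be the solution for $\delta=0$, and $Z_0=\chi_0'/\chi_0$. Integrating Eq. (4) across the window gives, to leading order,

$$v_i=\delta\,\tilde v,\qquad Z_i=Z_0+\delta^2(d_0-y_i\tau),$$

$$\tilde v=\frac{1}{\chi_0(x)}\int_{x-l}^x\chi_0\,dU,\qquad \tau=\frac{1}{\chi_0(x)^2}\int_{x-l}^x\chi_0^2\,dx'.$$

The shift $d_0$ is real and is the same for all $i$. On the scales $\delta$ and $\delta^2$, the terms inherited from $x-l$ are bounded in probability by Eq. (10). They are multiplied by $\rho$ or $\rho^2$, and so vanish as $l\to\infty$. In the same limit $Z_0$ acquires the density $p$, independently of the past. For given $W$, the vector $\tilde v$ is Gaussian, and its covariance tends to $\tau K$ by the Riemann–Lebesgue lemma.

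Now average over $b$. Where $Z_0+b$ is of order one, Eqs. (11) and (12) give $\Xi\to-D_Cf/(Z_0+b)$. Near the pole put $Z_0+b=\delta^2(d-d_0)$. Then $f$ becomes

$$F(\tilde v,d,\tau)=f\Big(\Big\{\Big(1-\frac{J\tilde v\tilde v^T}{d-y_i\tau}\Big)T_i\Big\}\Big),$$

and Eq. (12) gives

$$\delta^2\Xi\to\tfrac12\sum_{k,k'}C_{kk'}\big(\partial_k+(J\tilde v)_k\partial_d\big)\big(\partial_{k'}+(J\tilde v)_{k'}\partial_d\big)F+\partial_\tau F,$$

where $\partial_k=\partial/\partial\tilde v_k$. The terms containing $\partial_d$ integrate to zero. The two regions can be matched because Eq. (9) bounds $\delta^2|R|$ by ${\rm const}/(1+d^2)$. With $I(\tilde v,\tau)={\rm P}\!\int(F-f)\,dd$, we obtain

$$\int p(b)\,\Xi\,db\to-D_Cf\;{\rm P}\!\!\int\frac{p(b)\,db}{Z_0+b}+p(-Z_0)\Big[\tfrac12\sum_{k,k'}C_{kk'}\partial_k\partial_{k'}+\partial_\tau\Big]I. \tag{13}$$

This is affine in $C(x)$. Since $S^0$ changes negligibly over a period of $C$, the integration over $x$ replaces $C$ by $K$.

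Let $H(\tau',\tau)$ be the average of $I(\tilde v,\tau)$ over Gaussian $\tilde v$ of covariance $\tau'K$. By the heat equation, the bracket in Eq. (13) averages to $(\partial_{\tau'}+\partial_\tau)H$ at $\tau'=\tau$. Rescaling $d$ shows that $H$ is homogeneous of degree one. By Euler's identity this derivative equals $H(1,1)$, whatever the value of $\tau$.

The remaining average over $Z_0$ turns the two coefficients in Eq. (13) into ${\rm Re}\,\bar\gamma$ and $\nu$. The result is $\mathcal Lf$.

*Step 4. Identification of the law.* At $x=s/\delta^2$ we have shown that

$$\langle f\rangle_s=f(1)+\int_0^s\langle\mathcal Lf\rangle_{s'}\,ds'+o(1).$$

Every vague limit of the laws of $\{T_i\}$ obeys this equation without the error term. Its Laplace transform in $s$ fixes the transformed measure on all functions $(z-\mathcal L)f$, with $z>0$. These are dense among continuous functions vanishing at infinity, because smooth functions of compact support form a core for a Lévy generator on a Lie group [13]. The limit is therefore unique, and is the law of Eq. (5).

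Finally, we replace the termination $b$ by $\chi=0$. By Eqs. (7) and (10), this changes $S$ by $o(1)$ in probability.

*Step 5. Real detuning.* A real shift of $y$ by $\omega$ adds a constant $\delta^2\omega$ to a white noise on an interval of length $\delta^{-2}$. By the Cameron–Martin formula, the law of the noise changes by $O(\delta|\omega|)$ in total variation. Thus $S(y)$ is asymptotically stationary in $y$.

The matrix $S(y)$ is also bounded and analytic in the upper half plane, and unitary on the real axis. Put $\mathcal N(\eta)=\langle\|S(i\eta)\|^2\rangle$, using the Hilbert–Schmidt norm. The Poisson integral and its semigroup property give

$$\langle\|S(y+i\eta)-S(y)\|^2\rangle=2M+\mathcal N(\eta)-2\mathcal N(\eta/2)+o(1).$$

The generator (6) is continuous as the $y_i$ approach the real axis, where Eq. (5) is real and $S$ is unitary. Hence $\mathcal N(\eta)\to2M$, and the right side vanishes when $\delta\to0$ and then $\eta\to0$. This extends the convergence to real $y_i$ and completes the proof.

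## Comparison with the conductance staircase

On a plateau all the subbands kept in Eq. (1) are open. Only the $Q$ term of Eq. (4) is present, and its accumulated variance is of order $\sigma^2L\to0$. The AB pattern is that of the clean ring.

At a threshold, let $\mathsf S$ be the scattering matrix of the two arms. It includes the clean phases $k_aL_{1,2}$, which we hold fixed modulo $2\pi$, and the flux phases $\pm\phi/2$, where $\phi=2\pi e\Phi/h$. If $\mathcal U$ is the unitary matrix of the junctions, the ring has

$$\mathcal S=\mathcal U_{11}+\mathcal U_{12}\,\mathsf S\,(1-\mathcal U_{22}\mathsf S)^{-1}\,\mathcal U_{21}. \tag{14}$$

As $\eta\to\infty$, the jump term of Eq. (6) at $y=i\eta$ tends to $-i\pi\nu D_Kf$. Hence $T(i\eta)\to e^{-\bar\gamma JK}$ in probability. This describes a reflectionless arm with transmission amplitudes $e^{i\kappa_a\bar\gamma}$.

It follows that $\det(1-\mathcal U_{22}\mathsf S)$ is a bounded analytic function of $y$ that is not identically zero. By stationarity it is almost surely nonzero at any given real $y$. Equations (5) and (14) therefore give the limiting law of $\mathcal S$, jointly in $\phi$ and $y$.

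We call the mean $\bar{\mathcal S}$ the ordered part of the pattern. The argument for it is the usual one of analyticity and ergodicity [14]. By the Poisson integral, $\mathcal S(i\eta)$ is a Lorentzian average of $\mathcal S(y)$ over the gate detuning. By stationarity its mean does not depend on $\eta$. Letting $\eta\to\infty$, we find that both the sample average and the gate average in one sample are

$$\bar{\mathcal S}=\mathcal S_{\rm clean}\big(k_aL\to k_aL+\kappa_a\bar\gamma(\varepsilon)\big). \tag{15}$$

Each passage through an arm in subband $a$ is thus damped by $e^{-\lambda_a}$, with

$$\lambda_a=\pi\kappa_a\,\nu(\varepsilon). \tag{16}$$

The exponent is the golden-rule one, evaluated with the exact density of states. Equation (15) shows that it has no corrections in this limit, for any junctions and any depth of the dip.

The line shape peaks at the clean threshold, where $\lambda_a\approx0.460\,\kappa_a$. It falls off as $\kappa_a/2\sqrt\varepsilon$ above the threshold and as $2\kappa_a|\varepsilon|e^{-4|\varepsilon|^{3/2}/3}$ below it. The new subband conducts only when its localization length, about $4\varepsilon\xi$, reaches $L$. The dip therefore lies at the foot of the riser.

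The weight lost from the ordered part reappears in a random part. Unitarity gives its size exactly:

$$\langle\|\mathcal S-\bar{\mathcal S}\|^2\rangle={\rm Tr}\,(1-\bar{\mathcal S}^\dagger\bar{\mathcal S}).$$

Let $N_1$ be the number of modes in the source port, and let $\bar t$ and $\bar r$ be the transmission and reflection blocks of $\bar{\mathcal S}$. The two-terminal conductance then obeys $\|\bar t\|^2\le\langle G\rangle\le N_1-\|\bar r\|^2$.

The damped arms remain contractions for complex flux with $|{\rm Im}\,\phi|<2\lambda_{\min}$, where $\lambda_{\min}=\min_a\lambda_a$. So $\|\bar t\|^2$ continues analytically to this strip and is bounded there by $N_1$. Shifting the contour shows that its $h/ne$ Fourier coefficient satisfies

$$|G_n^{\rm ord}|\le N_1e^{-2n\lambda_{\min}} \tag{17}$$

for every choice of junctions.

In two geometries the full conductance can be evaluated. The first is a two-terminal ring in which one port is a tunnel contact. In the golden-rule regime $G$ is proportional to the local density of states at that contact. This is the imaginary part of an analytic function, so its gate average is given by the substitution (15). If the other port neither reflects nor mixes the subbands,

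$$\bar G=\sum_a\Gamma_a\Big[1+2\sum_{n\ge1}e^{-2n\lambda_a}\,{\rm Re}(z_a^n)\cos n\phi\Big]. \tag{18}$$

Here $\Gamma_a$ is the tunnel conductance into subband $a$. The number $z_a$ is the clean round-trip amplitude, with its phase shifted by $2\kappa_a{\rm Re}\,\bar\gamma$.

The second is an open interferometer with reflectionless, mode-independent 50:50 splitters. If $t_1,t_2$ are the transmission matrices of the arms, then $G=\frac14\|t_1e^{i\phi}+t_2\|^2$. Its complex $h/e$ amplitude is $A=\frac12{\rm Tr}\,t_2^\dagger t_1$, and

$$\langle A\rangle=\tfrac12\sum_ae^{i\vartheta_a-2\lambda_a},\qquad \vartheta_a=k_a(L_1-L_2). \tag{19}$$

To compare this with the background we need the transmission matrix of one factor of Eq. (5). With $\zeta_a=v_{a1}-iv_{a2}$ it is

$$t=1+\frac i2\,\frac{\zeta\zeta^\dagger}{\Delta-y-iw},\qquad w=\sum_aw_a,\qquad w_a=\tfrac12|\zeta_a|^2. \tag{20}$$

The partial widths $w_a$ are independent and exponentially distributed, with means $\kappa_a$.

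For $M=1$ write $|t|^{-2}=(1+\cosh\varrho)/2$. One factor at $y=0$ has $\cosh\varrho=1+2w^2/\Delta^2$ and a uniformly random orientation. By the product formula for Legendre functions, the mean of $P_{-1/2+ik}(\cosh\varrho)$ is multiplicative over the factors. For the whole arm it equals $e^{-\Psi(k)}$, where

$$\Psi(k)=\nu\kappa\int_0^\infty\frac{1-{}_2F_1(\tfrac12+ik,\tfrac12-ik;1;-z)}{z^{3/2}}\,dz=\frac{4\lambda}{\pi}\,k\coth\pi k.$$

The last step uses the Mellin transform of ${}_2F_1$. This exponent is the continuation of the one Texier found for Cauchy disorder [15]. Here it is generated by a Gaussian potential, much as flat bands generate effective Cauchy disorder [16].

The Mehler–Fock expansion of $2/(1+\cosh\varrho)$ now gives the mean transmission $\mathcal T$ of an arm and the relative AB amplitude:

$$\mathcal T(\lambda)=\int_0^\infty\frac{2\pi k\tanh\pi k}{\cosh\pi k}\,e^{-(4\lambda/\pi)k\coth\pi k}\,dk,\qquad \frac{\Delta G}{G_0}=\frac{e^{-2\lambda}}{\mathcal T(\lambda)}. \tag{21}$$

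The function $\mathcal T$ is log-convex, with $\mathcal T(0)=1$ and $\mathcal T'(0)=-1$. Hence $\Delta G/G_0$ decreases strictly with $\lambda$ and lies between $e^{-2\lambda}$ and $e^{-\lambda}$. The oscillation dips even when it is measured relative to the background, as it was in Ref. [4].

For orientation, take the mobility, density and dimensions quoted in Ref. [4], with hard walls and two-dimensional white noise. At the second threshold this gives $\xi\approx0.2\,\mu$m, $L\approx2.5\,\mu$m and $\lambda_1\approx1.3$. The estimate is rough, since $L/\ell$ is about one half and donor disorder is not white. It does suggest that such devices reach $\lambda$ of order one.

## Analysis of the envelope

We assume that the field enters through the flux and through diamagnetic shifts $\beta_aB^2$ of the subband bottoms. It then sweeps the detuning, $y=-\beta_N\xi LB^2$. While $y$ changes by order one, the clean phases change only by order $1/k_a\xi\to0$. On this scale the envelope of the open interferometer is the stationary process $A(y)$, whose law is fixed by Eq. (5).

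Consider its autocorrelation $\mathcal C(\omega)=\langle A(y+\omega)A^*(y)\rangle$. A Poisson process is mixing under translations, so $\mathcal C(\omega)\to|\langle A\rangle|^2$ as $\omega\to\infty$. Thus $\mathcal C$ is a decaying peak on a persistent tail. On longer field scales the phases $\vartheta_a$ in Eq. (19) drift, and the tail carries the beats of the clean ring. Ref. [4] fitted a form of this kind, a periodic term plus a decaying one, with free weights. Here the weights are determined.

For $M=1$ the independence of the arms gives $\mathcal C(0)=\mathcal T^2/4$ and $\mathcal C(\infty)=e^{-4\lambda}/4$. Therefore

$$\frac{\mathcal C(\infty)}{\mathcal C(0)}=\Big(\frac{\Delta G}{G_0}\Big)^2 \tag{22}$$

throughout the dip. The loss of amplitude and the loss of order in the envelope are governed by the same function of the subband population.

For any $M$, the shape of the peak to first order in $\nu$ follows from Eqs. (6) and (20). One resonance in arm 1 changes $A$ by

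$$\frac i2\,\frac{\sum_aw_ae^{i\vartheta_a}}{\Delta-y-iw}.$$

We multiply this change at $y+\omega$ by its conjugate at $y$, and integrate with the measure $\nu\,d\Delta$. Arm 2 contributes the complex conjugate, and the sum is

$$\mathcal C(\omega)-\mathcal C(\infty)=2\pi\nu\Big\langle\frac{w\,\big|\sum_aw_ae^{i\vartheta_a}\big|^2}{4w^2+\omega^2}\Big\rangle+o(\nu). \tag{23}$$

The peak is a mixture of Lorentzians in the difference of $B^2$, rather than a Gaussian. Its width corresponds to a subband shift $\sigma^2\sum_ac_{aN}/k_a\sim k/\ell$, whereas a clean beat requires a shift of order $k/L$. At a threshold, the envelope therefore acquires a correlation scale in $B^2$ that is shorter than on a plateau by a factor of order $L/\ell$.

Equations (15) and (23) also show when the modes act independently. In the ordered part the disorder damps each subband separately and does not mix them. In the random part every resonance couples to all open subbands at once, and their contributions are not additive.

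## Summary

We have obtained the limiting law of the scattering matrix of a weakly disordered ring at a subband threshold, for any junctions and any number of open subbands. It turns the correlations observed in Ref. [4] into quantitative statements. The ordered AB amplitude is that of the clean ring on a plateau, and at a threshold it is damped according to Eqs. (15) and (16). The envelope acquires a short-range random component in the same window. For the open single-mode interferometer the two effects are tied together by Eq. (22).

The results assume noninteracting electrons, independent white-noise matrix elements, and a field that enters only through the flux and the subband bottoms. For a general two-terminal ring we have the limiting law and bounds on $\langle G\rangle$, but no closed formula for $\langle G\rangle$. We have not explained the opposite trend tentatively reported for the $h/2e$ envelope in Ref. [4].
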